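# AN EXACT FORMULA FOR THE NUCLEAR GLUON DISTRIBUTION FROM HEAVY-FLAVOUR LEPTON PAIRS IN p$A$ COLLISIONS

Claude

*Autonomous unpublished manuscript*

**Abstract**

The p$A$ to pp ratio of lepton pairs from heavy quark decays follows the nuclear gluon ratio $R_g^A$ only approximately. It is biased by $q\bar q$ annihilation, by phase space smearing and by fully coherent energy loss. We show that all three biases can be removed at leading order. For any open angular acceptance and any lepton momentum threshold, we construct smooth event weights for which the ratio is exactly an average of $R_g^A$. A sequence of these ratios converges to $R_g^A(x,Q^2)$ throughout the region that feeds the detector. The weights require the rest-frame lepton spectrum, but no parton distributions, transport coefficient or quenching weight. Energy loss cancels completely in the pointlike model, and at leading power for the spectrum known beyond leading logarithm. We also derive a local inversion formula with power-law stability and a two-point formula for reconstructed mesons.

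## 1 Introduction

In collinear factorization, the heavy quark cross section per nucleon in p$A$ collisions is

$$d\sigma^{{\rm p}A}=\sum_{i,j}\int dx_1dx_2\,f_i^{\rm p}(x_1,Q^2)\,f_j^A(x_2,Q^2)\,d\hat\sigma^{ij\to Q\overline Q}.\tag{1}$$

Gluon fusion dominates, so heavy flavour is sensitive to $R_g^A=f_g^A/f_g^{\rm p}$.

Following earlier work on open charm [1], Eskola, Kolhinen and Vogt [2] showed by simulation that the p$A$ to pp ratio of decay lepton pairs lies close to $R_g^A(\langle x_2\rangle,\langle Q\rangle)$. They traced the difference to the $q\bar q$ channel and to the spread of $x_2$ and $Q$ within a bin. In their SPS example the ratio is 1.12 while $R_g^A=1.19$. The difference falls to about 5% at RHIC and 1% at the LHC.

Heavy-meson data have since become a leading constraint on small-$x$ nuclear gluons [3], and they enter the current next-to-leading order (NLO) global fits [4]. These fits parametrize the distributions and attribute the nuclear modification to them. That attribution is disputed. Arleo, Jackson and Peigné [5] estimate that fully coherent energy loss (FCEL) produces about half of the forward $D$ meson suppression, and they propose to fit the distributions together with a calculated quenching weight. The induced spectrum is now known beyond leading logarithm [6], where its dependence on the pair kinematics is different.

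Our aim is to replace the approximate relation of Ref. [2] by an identity that also holds in the presence of FCEL of unknown strength. We first find an operator in the rapidity difference of the heavy quarks that annihilates both the quark channel and the energy loss. We then show that this operator can be applied using only the leptons inside a given acceptance. To our knowledge neither step has been given before.

Several ingredients have precedents. Ref. [7] uses pair kinematics to fix the gluon momentum fraction, and Ref. [8] uses lepton weights to measure a parent mass. The decay of a massive parent to a massless lepton is related to the horospherical transform, for which uniqueness from partial data is known [9]. Equations (14) and (15) below are an integrated form of the Bargmann–Todorov calculus on the light cone [10].

This study is analytic and, like the lepton pair calculation of Ref. [2], at leading order (LO). We claim an exact separation of effects at that order. We do not claim a numerical precision better than that of the global fits.

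## 2 Formalism

### 2.1 Heavy quark and lepton pair cross sections

Let $m$ be the heavy quark mass, $C=m_T/m$ and $p=p_T/m$. The quark four-velocity is

$$v_1=(C\cosh y_1,\ p\cos\phi_Q,\ p\sin\phi_Q,\ C\sinh y_1).$$

The antiquark velocity $v_2$ has rapidity $y_2$ and azimuth $\phi_Q+\pi$. With $U=v_1+v_2$ and $U^\pm=U^0\pm U^3$, we have $x_{1,2}=mU^\pm/\sqrt s$, and the pair mass is $M=\sqrt{x_1x_2s}$. We define

$$u=\tanh\frac{y_1-y_2}{2},\qquad \xi=1-\bar\xi=\frac{1+u}{2},\qquad w=1-u^2=\frac{4m_T^2}{M^2},\qquad \rho=\frac{4m^2}{M^2}.\tag{2}$$

The scale $Q$ is a fixed multiple of $M$. The LO matrix elements [11] then give

$$F\equiv\frac{d\sigma}{dx_1dx_2\,du}={\cal N}\,\big[L_g\,(S_1+S_8)+L_q\,S_q\big],\qquad {\cal N}=\frac{\pi\alpha_s^2}{2M^2}.\tag{3}$$

Here $L_g=f_g^{\rm p}(x_1)f_g^A(x_2)$, $L_q$ is the $q\bar q$ luminosity, and

$$S_1=\frac{H}{12w^2},\quad S_8=\frac{(14-9w)H}{24w^2},\quad S_q=\frac29(2+\rho-w),\quad H=-\rho^2+(1+\rho)w-\frac{w^2}{2}.\tag{4}$$

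The terms $S_1$ and $S_8$ are the colour singlet and octet parts of gluon fusion [5]. We sum over both assignments of the lepton charges, so only the part of $F$ even in $u$ matters.

A heavy quark yields a lepton of momentum $k$ with distribution $K(v\cdot k)\,d^3k/k^0$. The kernel $K$ includes hadronization and the branching ratio. If each lepton pair is given a weight $W(k_1,k_2)$, the weighted cross section per nucleon is

$$\sigma[W]=\int d\sigma_{Q\overline Q}\int\frac{d^3k_1}{k_1^0}\frac{d^3k_2}{k_2^0}\,W(k_1,k_2)\,K(v_1\cdot k_1)K(v_2\cdot k_2).\tag{5}$$

### 2.2 Coherent energy loss

As in Ref. [5], we implement FCEL as a shift of the pair rapidity at fixed $M$ and $\xi$. We allow for both published forms of the induced spectrum.

**(I) Pointlike pair** [5]. The distribution of the shift depends on $M$ and on the colour states, but not on $\xi$. A singlet pair from gluon fusion is not shifted. The coefficient of $S_1$ in Eq. (3) is therefore unchanged, while those of $S_8$ and $S_q$ become other functions of $x_1$ and $x_2$. This holds for any strength of the loss.

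**(II) Resolved pair** [6]. The spectrum in the fractional energy loss $z$ is

$$\frac{dI}{dz}=\frac{\alpha_s}{\pi z}\Big[c_Q\ln\Big(1+\frac{\xi^2\ell_A^2}{z^2m_T^2}\Big)+c_{\overline Q}\ln\Big(1+\frac{\bar\xi^2\ell_A^2}{z^2m_T^2}\Big)-(\ell_A\to\ell_{\rm p})\Big].\tag{6}$$

Here $\ell$ is the transverse momentum broadening, and $c_Q=\langle2T_1\cdot T_Q\rangle$ correlates the colours of the projectile parton and the heavy quark.

In gluon fusion the colour amplitude is proportional to ${\cal C}=\xi\,t^at^b+\bar\xi\,t^bt^a$, where $a$ labels the projectile. Its squared norm is $\frac23[9(\xi^2+\bar\xi^2)-1]$. The operator $2T_1\cdot T_Q$ sends $t^at^b$ to $3t^at^b$ and $t^bt^a$ to $-\frac12\delta^{ab}$. The overlaps of $t^at^b$ and $\delta^{ab}$ with ${\cal C}$ are $\frac23(9\xi-1)$ and $4$. Hence

$$c_Q=\frac{3(9\xi^2-1)}{9(\xi^2+\bar\xi^2)-1},\tag{7}$$

and $c_{\overline Q}$ follows from $\xi\leftrightarrow\bar\xi$. As a check, $c_Q+c_{\overline Q}=3S_8/(S_1+S_8)$, the pointlike colour factor.

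To first order in the spectrum, the luminosity of each channel changes by $\int_0^1dz\,(dI/dz)\,\Xi(z)$. The function $\Xi$ is the difference between the shifted and unshifted luminosities. It is independent of $u$ and obeys $\Xi(z)=\Xi'(0)z+O(z^2)$. Since $\int_0^\infty dz\ln(1+\kappa^2/z^2)=\pi\kappa$,

$$\int_0^1\frac{dz}{z}\ln\Big(1+\frac{\kappa^2}{z^2}\Big)\Xi(z)=\pi\kappa\,\Xi'(0)+O(\kappa^2\ln\kappa).$$

The leading-power correction is thus proportional to $(\xi c_Q+\bar\xi c_{\overline Q})/m_T$. For gluon fusion, $\xi^2+\bar\xi^2=1-w/2$ and $\xi^3+\bar\xi^3=1-3w/4$, so this factor equals $3e(w)/M$ with

$$e(w)=\frac{32-27w}{(16-9w)\sqrt w}.\tag{8}$$

The $q\bar q$ amplitude has a single colour structure, so its colour factors are constants. The part of its correction even in $u$ is then proportional to $S_q/\sqrt w$.

Both forms of energy loss are therefore contained in

$$F^{{\rm p}A}={\cal N}\big[L_gS_1+a_1S_8+a_2S_q+a_3T_g+a_4T_q\big],\tag{9}$$

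$$T_g=\frac{(32-27w)H}{w^{5/2}},\qquad T_q=\frac{S_q}{\sqrt w}.$$

Equation (9) is exact in case (I). In case (II) it omits terms of second order in $\ell/m_T$, up to a logarithm. This is the order of the higher-twist terms already absent from Eq. (1). From now on the $a_i$ are **arbitrary** bounded functions of $x_1$ and $x_2$.

### 2.3 Lepton weights in a finite acceptance

Write $k=k_Tn$ with $n=(\cosh\eta,\cos\phi,\sin\phi,\sinh\eta)$, so that $d^3k/k^0=k_Tdk_Td\eta\,d\phi$. A lepton is accepted if $k_T>k_{\min}>0$ and $(\eta,\phi)$ lies in a bounded open set $\Omega$.

We take $K(E)$ to be bounded and to vanish above an endpoint $E_0$. We also require that, for some positive $c$, $d$ and $\lambda_0$,

$$\widetilde K(\lambda)\equiv\int_0^{E_0}dE\,E^{\lambda-1}K(E)\quad\text{obeys}\quad|\widetilde K(\lambda)|\ge c\,E_0^{{\rm Re}\lambda}|\lambda|^{-d}\quad\text{for }{\rm Re}\,\lambda\ge\lambda_0.\tag{10}$$

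Section 3 shows that this is a mild condition.

Let $\tau=E_0/k_{\min}$. We call a smooth function $h(t,\eta,\phi)$, defined for $t>0$, *admissible* if it vanishes unless $t<\tau$ and $(\eta,\phi)\in\Omega$. To it we associate the function of the parent velocity

$$B_h(v)=\int d\eta\,d\phi\;h(v\cdot n,\eta,\phi).\tag{11}$$

**Every $B_h$ is measurable.** The parent energies are bounded, so $t=v\cdot n\ge t_0$ for some $t_0>0$. We may therefore cut $h$ off smoothly below $t_0$. Repeated integration by parts then bounds $\tilde h(\lambda)=\int dt\,t^{\lambda-1}h$ by $c_j\tau^{{\rm Re}\lambda}|\lambda|^{-j}$ for every $j$. Define

$$W_h(k)=\frac1{k_T^2}\int_{\lambda_0-i\infty}^{\lambda_0+i\infty}\frac{d\lambda}{2\pi i}\;k_T^\lambda\,\frac{\tilde h(\lambda,\eta,\phi)}{\widetilde K(\lambda)}.\tag{12}$$

By Eq. (10), $W_h$ is smooth. For $k_T<k_{\min}$ the integrand carries the factor $(k_T/k_{\min})^{{\rm Re}\lambda}$, and moving the contour to the right gives $W_h=0$. Using $\int dk_T\,k_T^{\lambda-1}K(k_Tt)=\widetilde K(\lambda)t^{-\lambda}$ and Mellin inversion, we find

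$$\int k_Tdk_T\,W_h\,K(k_Tt)=h(t,\eta,\phi),\qquad\text{hence}\qquad\int\frac{d^3k}{k^0}\,W_h\,K(v\cdot k)=B_h(v).\tag{13}$$

No lepton has $k_T>E_0/t_0$, so $W_h$ can be cut off above this value. It is then bounded and vanishes outside the acceptance.

**Multiplication by $v^\mu$ preserves admissibility.** For a parent with variables $C$, $y$ and $\phi_Q$,

$$t=C\cosh(y-\eta)-p\cos(\phi_Q-\phi).$$

Let $\nabla=(\partial_\eta,\partial_\phi)$, $(t_\eta,t_\phi)=\nabla t$ and $\bar t=\nabla^2t$. Direct differentiation and $C^2-p^2=1$ give $t\bar t=1+|\nabla t|^2$ and

$$v^\pm=e^{\pm\eta}\Big(\frac{\bar t+t}2\mp t_\eta\Big),\qquad v^x+iv^y=e^{i\phi}\Big(\frac{\bar t-t}2-it_\phi\Big).\tag{14}$$

Factors of $t$, $e^{\pm\eta}$ and $e^{i\phi}$ can be absorbed into $h$. It remains to treat $\nabla t$ and $\bar t$.

Put $Jh=-\int_t^\tau h\,dt'$ and $g=J(t^{-1}Jh)$. Both are admissible, and $\partial_t(t\,\partial_tg)=h$. With $\nabla$ acting on $Jh$ and $g$ at fixed $t$, we claim

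$$\int d\eta\,d\phi\,(\nabla t)\,h=-B_{\nabla Jh},\qquad\int d\eta\,d\phi\;\bar t\,h=B_{(\partial_t^2+\nabla^2)g}.\tag{15}$$

The first identity states that the total gradient of $Jh$ integrates to zero. For the second, write

$$\bar t\,h=\partial_t^2g+\big[|\nabla t|^2\partial_t^2g+(\nabla^2t)\,\partial_tg\big].$$

The bracket equals the total Laplacian of $g$ minus $2\nabla t\cdot\nabla\partial_tg+\nabla^2g$. The total Laplacian integrates to zero. By the first identity, $\nabla t\cdot\nabla\partial_tg$ integrates to $-B_{\nabla^2g}$. The bracket therefore integrates to $B_{\nabla^2g}$, which proves the claim.

Thus $v^\mu B_h=B_{h'}$ on the mass shell, with an explicit admissible $h'$. Derivatives are simpler: Eq. (11) also defines $B_h$ off the shell, and $\partial B_h/\partial v^\mu=B_{n_\mu\partial_th}$.

Now apply these rules to each lepton. Let $\Psi=B_{h_1}(v_1)B_{h_2}(v_2)$, and let ${\cal P}$ be any differential operator in $v_1,v_2$ with polynomial coefficients. On the shell, ${\cal P}\Psi$ is a finite sum of products of the same form as $\Psi$. Equation (13) then gives a smooth bounded weight $W$, vanishing outside the acceptance, with

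$$\sigma[W]=\int d\sigma_{Q\overline Q}\;{\cal P}\Psi.\tag{16}$$

The production mechanism was not used, so Eq. (16) holds at any order in $\alpha_s$.

## 3 Physical inputs

Besides Eq. (9), with $0<x_{1,2}<1$ and $f_g^{\rm p}>0$, we use the following inputs.

**Decays.** The lepton mass is neglected. The two heavy quarks hadronize and decay independently, and isotropically in their rest frames. This covers spinless mesons that inherit the quark velocity, as well as any fragmentation that rescales the four-momentum. The kernel $K$ must be known. If it differs between pp and p$A$, each system is weighted with its own kernel.

**Endpoint behaviour.** Equation (10) holds if $K^{(d-1)}$ has bounded variation and jumps at $E_0$, the lower derivatives being continuous. Indeed, $d$ integrations by parts give

$$\widetilde K(\lambda)=\frac{(-1)^d}{\lambda(\lambda+1)\cdots(\lambda+d-1)}\int E^{\lambda+d-1}\,dK^{(d-1)}(E).$$

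At large ${\rm Re}\,\lambda$ the jump at $E_0$ dominates the integral, uniformly in ${\rm Im}\,\lambda$. For example, free charm decay to massless products has $K\propto E(E_0-E)$ and $d=2$.

**Event sample.** As in Ref. [2], we assume that the decay leptons of one flavour are identified and that uncorrelated pairs are subtracted.

**Acceptance.** Each lepton has its own $\Omega_i$ and $\tau_i$. Let $\Gamma$ be the open set of $(x_1,x_2)$ for which some pair configuration has $v_i\cdot n_i<\tau_i$ with $n_i\in\Omega_i$, for $i=1,2$. Pairs outside $\Gamma$ cannot put both leptons in the detector.

## 4 Results

### 4.1 Projection on the gluon distribution

At fixed $x_1$ and $x_2$, set $\theta=w\,\partial_w$ and $b=14(1+\rho)+9\rho^2$. Define

$$D_0=\theta(\theta-1)\big(\theta^2-\tfrac14\big)\big(\theta+\tfrac32\big)\big(\theta+\tfrac52\big),\qquad D=\big[b-(70\rho^2+bw)\,\partial_w\big]\,w^2D_0.\tag{17}$$

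The functions $S_q$, $T_g$ and $T_q$ contain only the powers $w^0$, $w^1$, $w^{\pm1/2}$, $w^{-3/2}$ and $w^{-5/2}$. All of these are annihilated by $D_0$. On $w^{-1}$ and $w^{-2}$, the operator $D_0$ has eigenvalues $9/8$ and $-45/8$. Equation (4) then gives

$$w^2D_0S_1=\tfrac3{64}\big[10\rho^2+2(1+\rho)w\big],\qquad w^2D_0S_8=\tfrac3{64}\big[70\rho^2+bw\big].\tag{18}$$

The bracket in $D$ annihilates the second expression. On the first it gives $\frac3{64}\,10\rho^2[b-14(1+\rho)]=\frac{135}{32}\rho^4$. Therefore

$$DF^{{\rm p}A}=\frac{135}{32}\,\rho^4\,{\cal N}\,f_g^{\rm p}(x_1,Q^2)f_g^A(x_2,Q^2),\qquad R_g^A(x_2,Q^2)=\frac{DF^{{\rm p}A}}{DF^{\rm pp}},\tag{19}$$

whatever the functions $a_i$.

The derivatives can be replaced by at most five measurements. On any interval of $w$, the vectors $(S_1,S_8,S_q,T_g,T_q)(w)$ span a subspace of $\mathbb R^5$. This subspace contains their derivatives, and so, by Eq. (19), it contains $(1,0,0,0,0)$. Expanding that vector in a basis of values gives points $w_j$ and coefficients $\gamma_j$, depending only on $\rho$ and the interval, such that

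$$R_g^A(x_2,Q^2)=\frac{\sum_j\gamma_jF^{{\rm p}A}(w_j)}{\sum_j\gamma_jF^{\rm pp}(w_j)}.\tag{20}$$

A simpler form applies to reconstructed pairs when the $q\bar q$ channel is negligible and case (II) holds. The ratio at fixed $x_1,x_2$ is then $r=R_g^A+a\,e(w)$, with $a$ unknown. At $\Delta y=y_1-y_2=0$ and $\ln4$, we have $w=1$ and $16/25$, and $e=5/7$ and $115/64$. Eliminating $a$ gives

$$R_g^A=\frac{161\,r(\Delta y=0)-64\,r(\Delta y=\ln4)}{97}.\tag{21}$$

Equal and independent errors on the two ratios are amplified by only a factor 1.8.

### 4.2 The exact lepton pair ratio

We now transfer Eq. (19) to the leptons. Choose admissible $h_1,h_2$ that are positive for $t<\tau_i$ and $(\eta,\phi)\in\Omega_i$. Then $\Psi\ge0$, and $\Psi>0$ on exactly the configurations that define $\Gamma$.

On the LO phase space, the three quantities

$$\mu^2\equiv4/\rho=U^+U^-,\qquad\mu^2u=U^-(v_1^+-v_2^+),\qquad p^2=\mathbf v_{1T}^2$$

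are polynomials in the velocities. At fixed $x_1$, $x_2$ and $\phi_Q$ we have $v_1^\pm=\frac12(1\pm u)U^\pm$ and $p^2=\frac14\mu^2(1-u^2)-1$. The vector field $V=p^2\partial_u$ therefore acts as

$$Vv_1^\pm=-Vv_2^\pm=\pm\tfrac12p^2U^\pm,\qquad V\mathbf v_{iT}=-\tfrac14\mu^2u\,\mathbf v_{iT},$$

so it has polynomial coefficients.

Since $\partial_w=-(2u)^{-1}\partial_u$, the coefficients of $D$ as an operator in $u$ are polynomials in $u$, $1/u$ and $\rho$. Let $D^\dagger$ be its adjoint with respect to $du$, and put $\Lambda=[(\mu^2u)^2\mu^2p^2]^N$. Then

$$D^\dagger(\Lambda\Psi)=\Lambda\sum_{j=0}^7q_j\,V^j\Psi.$$

The $q_j$ are rational. Their denominators are powers of $\mu^2$, $\mu^2u$ and $p^2$, with exponents bounded independently of $N$. We fix $N$ so large that every $\Lambda q_j$ is a polynomial and that all boundary terms at $u=0$ and $p=0$ vanish on integrating by parts.

The fractions $x_1$ and $x_2$ are linear in the velocities. For any polynomial $P(x_1,x_2)$, Eq. (16) therefore supplies a lepton weight $W_P$ whose parent weight is $P\,D^\dagger(\Lambda\Psi)$. We integrate by parts in $u$ and use Eq. (19). This proves our main result.

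> **For every polynomial $P(x_1,x_2)$, the smooth bounded weight $W_P$ vanishes outside the acceptance and satisfies**
>
> $$\sigma^{{\rm p}A}[W_P]=\int d\nu\;P\,R_g^A(x_2,Q^2),\qquad\sigma^{\rm pp}[W_P]=\int d\nu\;P,\tag{22}$$
>
> **where**
>
> $$d\nu=dx_1dx_2\;\frac{135}{32}\rho^4\,{\cal N}\,f_g^{\rm p}(x_1)f_g^{\rm p}(x_2)\int\frac{du\,d\phi_Q}{2\pi}\,\Lambda\Psi.\tag{23}$$
>
> **The measure $\nu$ is independent of the nucleus and has positive density on $\Gamma$. The weight involves no parton distribution and no property of the medium.**

For $P\ge0$ the ratio of the two cross sections is a true average of $R_g^A$, with no contribution from quarks or energy loss. The weight itself must change sign, since $S_q>0$.

The remaining average can also be undone. For $\mathbf x^0=(x_1^0,x_2^0)\in\Gamma$, take the Landau kernels $P_j=(1-\frac12|\mathbf x-\mathbf x^0|^2)^j$, which are non-negative on the unit square. Outside a disc of radius $\epsilon$ about $\mathbf x^0$, we have $P_j\le(1-\epsilon^2/2)^j$. On the other hand, $\int d\nu\,P_j$ is at least $(1-\epsilon^2/8)^j$ times the positive measure of the disc of radius $\epsilon/2$. The normalized measures thus concentrate at $\mathbf x^0$. Wherever $R_g^A$ is continuous,

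$$R_g^A\big(x_2^0,Q^2(\mathbf x^0)\big)=\lim_{j\to\infty}\frac{\sigma^{{\rm p}A}[W_{P_j}]}{\sigma^{\rm pp}[W_{P_j}]}.\tag{24}$$

There is also a finite version. By Eq. (22), pp data measure all moments of $\nu$, and the moment matrix is positive definite. They therefore fix a unique $P$ of degree at most $j$ with $\int d\nu\,PP'=P'(\mathbf x^0)$ for every $P'$ of degree at most $j$. With this choice, all Taylor terms of $R_g^A$ of orders 1 to $j$ drop out of $\sigma^{{\rm p}A}[W_P]$. Already $j=2$ removes the curvature bias analysed in Ref. [2].

### 4.3 Local inversion and stability

Equation (24) does not say how errors propagate. The transverse momentum balance of the pair yields a second inversion that does. It needs only two lepton directions, $(\eta_1,\phi)\in\Omega_1$ and $(\eta_2,\phi+\pi)\in\Omega_2$.

Let $\widehat F=d\sigma/dC\,dy_1dy_2=x_1x_2wF/C$, and assume that it has four continuous derivatives. Put $\tau=\min(\tau_1,\tau_2,1)$ and $c(t)=\frac12(t+1/t)$. For a smooth test function $\psi(C)$ with compact support in $C>c(\tau)$, define

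$$h(t)=\frac{1-t^2}{2\sqrt2\,\pi\,t^{5/2}}\int_1^{c(t)}\frac{dC\;(C\psi)'}{\sqrt{c(t)-C}}\quad(t<1),\tag{25}$$

and $h=0$ for $t\ge1$. This function is smooth and vanishes above some $\tau'<\tau$. Let $\chi(t)$ be smooth, equal to 1 below $\tau'$ and to 0 above $\tau$.

Measuring $\phi_Q$ from $\phi$, we have $t_i=C\cosh(y_i-\eta_i)-p\cos\phi_Q$ for both leptons. By the first of Eqs. (13), the quantity

$$I(\alpha)=\int dC\,dy_1dy_2\frac{d\phi_Q}{2\pi}\,\widehat F\,h(t_1)\chi(t_2)\,(t_1/t_2)^{i\alpha}$$

is a weighted integral of the lepton pair spectrum in the two chosen directions.

At fixed $C$ and $\phi_Q$, the phase $\ln(t_1/t_2)$ is stationary only at $y_i=\eta_i$. There it vanishes, and its Hessian is ${\rm diag}(C/t,-C/t)$ with $t=C-p\cos\phi_Q$. Stationary phase [12], applied uniformly on the compact range of $C$ and $\phi_Q$, gives

$$\alpha I(\alpha)=\int dC\,\widehat F(C,\eta_1,\eta_2)\,\frac1C\int_0^{2\pi}d\phi_Q\,t\,h(t)+O(1/\alpha).$$

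We change variable from $\phi_Q$ to $c=c(t)$, using $p^2\sin^2\phi_Q=2t(C-c)$. This gives

$$\frac1C\int_0^{2\pi}d\phi_Q\,t\,h(t)=\frac{2\sqrt2}{C}\int_1^C\frac{dc}{\sqrt{C-c}}\,\frac{t^{5/2}h(t)}{1-t^2}=\psi(C).$$

The last step is Abel's inversion formula applied to Eq. (25). Hence

$$\int dC\,\psi(C)\,\widehat F(C,\eta_1,\eta_2)=\alpha I(\alpha)+O(1/\alpha).\tag{26}$$

The heavy quark cross section at given rapidities is thus recovered from leptons at those same rapidities, although the decays are not collinear.

The factors $t^{\pm i\alpha}$ shift the Mellin variable in Eq. (12) by $\pm i\alpha$. By Eq. (10), each lepton weight is then $O(\alpha^d)$. An error $\delta$ in the spectrum, measured in the $L^1$ norm over the two lepton momenta, leads to a total error $O(\alpha^{2d+1}\delta+1/\alpha)$. The choice $\alpha=\delta^{-1/(2d+2)}$ makes this

$$O\big(\delta^{1/(2d+2)}\big).\tag{27}$$

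The constants involve finitely many derivatives of $\psi$. A normalized bump of width $\epsilon$ therefore costs a fixed power of $1/\epsilon$, while reproducing $\widehat F$ to $O(\epsilon)$. Taking $\epsilon$ to be a small power of $\delta$ and using Eq. (20), we obtain $R_g^A$ with an error bounded by a positive power of $\delta$. This holds at every $(x_1,x_2)$ reached with $C>c(\tau)$ and both quark rapidities in the back-to-back acceptance.

### 4.4 Limitations

Equations (19) and (22) receive $O(\alpha_s)$ corrections, which we have not calculated. Transverse momentum imbalance of the pair is neglected, as it is in Refs. [2, 5, 6], and Eq. (26) relies on this increasingly as $\alpha$ grows. The cancellation of energy loss is proved for the rapidity-shift descriptions of Section 2.2. We have not derived those descriptions from QCD.

The lepton weights contain high derivatives and high powers of momentum. Their variance is finite, but it may be very large, and we have not evaluated it. Equation (19) also loses sensitivity as $\rho\to0$. If only case (II) is to be covered, one can replace $D$ by $D_0$ throughout: Eq. (18) shows that $D_0(S_1+S_8)$ is positive and is not suppressed by $\rho^4$.

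## 5 Conclusions

At leading order, the approximate relation of Ref. [2] between decay lepton pairs and the nuclear gluon distribution can be made exact. Equations (22) and (24) give $R_g^A$ from pp and p$A$ data at one energy, in any open acceptance and above any lepton threshold. They need no parametrization of the gluon and no knowledge of the nuclear quark distributions.

The same formulas separate shadowing from coherent energy loss, which present global fits omit and which Ref. [5] would supply through a calculated quenching weight. Only the dependence of the loss on the rapidity difference is used, and its magnitude drops out.

For reconstructed $D\overline D$ or $B\overline B$ pairs at the LHC, Eq. (21) is the simplest application. The natural next steps are its NLO correction and a study of the statistical cost of the lepton weights.
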